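\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\Res{\operatorname*{Res}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\dd{\,\mathrm d}
\newcommand\ii{\mathrm i}
\newcommand\eps{\varepsilon}
\newcommand\gl{\lambda}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cJ{\mathcal J}
\newcommand\bbA{\mathbb A}

\title{Betti numbers of Higgs moduli spaces of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We regard the Betti numbers of the moduli space of stable Higgs bundles of
rank $n$, on a curve of fixed genus $g\ge2$, as a probability distribution,
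and find its limit as $n\to\infty$. The distance to the middle degree is of
order $n^{5/4}$, and after scaling it converges to a law that does not depend
on $g$. This law is neither normal nor Airy; its moments are given by the
perturbation series of the cubic oscillator. We also obtain an exact formula
and asymptotics for the sum of the Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $S$ be a smooth projective complex curve with canonical bundle $K_S$.
Its genus $g\ge2$ is fixed throughout. A \emph{Higgs bundle} is a vector
bundle $E$ on $S$ together with a map $\theta:E\to E\otimes K_S$. It is
\emph{stable} if every proper nonzero $\theta$-invariant subbundle has smaller
slope than $E$. Let $M_n$ be the moduli space of stable Higgs bundles of rank
$n$ and of some degree coprime to $n$. This is a smooth variety of complex
dimension $\dim M_n=2(g-1)n^2+2$, and it has no cohomology above the middle
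degree $\dim M_n$. We count degrees downwards from there, and let
\begin{equation}\label{Pn}
 P_n(t):=\sum_i \dim H^i(M_n,\mathbb Q)\,t^{\dim M_n-i},
 \qquad B_n:=P_n(1).
\end{equation}
These depend only on $g$ and $n$ \cite{Mellit}. Let $Z_n$ be a random variable
with probability generating function $P_n(t)/B_n$. Thus the histogram of $Z_n$
is the reflected and normalized plot of the Betti numbers of $M_n$.

The problem studied here is to find the asymptotic distribution of $Z_n$ as
$n\to\infty$.

\begin{remark}\label{Rchar}
The space $M_n$ is diffeomorphic to a twisted $\mathrm{GL}_n$ character variety
of $S$, so the problem may equally be stated for character varieties.
Moreover, $P_n(t)$ is $(1+t)^{2g}$ times the corresponding polynomial for
$\mathrm{PGL}_n$, see \cite{HRV08}. Hence our limit theorem holds for
$\mathrm{PGL}_n$ too. We shall also use the consequence $P_n(-1)=0$.
\end{remark}

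The Betti numbers were computed for $n=2$ by Hitchin \cite{Hitchin}, for $n=3$
by Gothen \cite{Gothen}, and for $n=4$ by Garc\'ia-Prada, Heinloth and Schmitt
\cite{GHS}. Hausel and Rodriguez-Villegas \cite{HRV08} conjectured a formula
for all $n$, which was proved by the work of Schiffmann \cite{Schiffmann} and
Mellit \cite{Mellit}. It gives $P_n$ through the logarithm of a sum of rational
functions over all partitions. The terms have poles of high order that cancel,
so the formula does not display even the size of $B_n$.

The asymptotic problem was raised by Hausel and Rodriguez-Villegas
\cite{HRV15}. They computed the Betti numbers of large members of several
families of hyperk\"ahler varieties, among them $M_n$, noticed that the plots
look alike, and asked for the limit shapes. They found the answer for some of
the families. For example, Hilbert schemes of points in the plane give the
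Gumbel distribution, and toric quiver varieties of complete graphs give the
Airy distribution (the law of the Brownian excursion area), on the scale
$n^{3/2}$. The Airy distribution had been found earlier for noncommutative
Hilbert schemes by Reineke \cite{Reineke}. As far as we know, the problem for
$M_n$ with $n\to\infty$ has remained open, and neither the order of $\E Z_n$
nor the growth rate of $B_n$ has been determined.

We solve this problem for every $g\ge2$ (Section \ref{Smain}). The scale turns
out to be $n^{5/4}$, and the limit differs from both laws just mentioned.

The method is taken from Janson's study of pattern counts in random
132-avoiding permutations \cite{Janson132}, which builds on
\cite{JansonWiener}. There, a tree of fixed size is replaced by a
Galton--Watson tree with mean offspring $1-\delta$. Every moment then has a
pole at $\delta=0$, whose order can be read off from a recursion. The leading
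coefficients satisfy a simpler, closed recursion, and singularity analysis
leads back to fixed size. We follow the same plan. The additional difficulty is
that neither a recursion nor a tree is given in advance; both have to be
extracted from the sum over partitions.

\section{Main results}\label{Smain}

Let $\beta:=g+\sqrt{g^2-1}$, and let $\ell_j:=\beta^j+\beta^{-j}$, which is an
integer. For $|Q|<1/\beta$, define
\begin{equation}\label{phiD}
 \varphi(Q):=4^{g-1}\prod_{j\ge1}(1+Q^j)^{(2g-2)\ell_j},
 \qquad
 D(Q):=\prod_{j\ge1}\Bigl(\frac{1+Q^j}{1-Q^j}\Bigr)^{\ell_j-2}.
\end{equation}
Put $p_*:=1/\beta$, $Q_*:=p_*^2$ and $T_*:=Q_*/\varphi(Q_*)$. We need the
positive constants
\begin{gather}
 \sigma^2:=(2g-2)\sum_{j\ge1}\frac{j^2\ell_jQ_*^j}{(1+Q_*^j)^2},
 \qquad
 \gamma_1:=2\sum_{k\ge1\text{ odd}}\frac{kp_*^k}{1-p_*^{2k}},
 \label{const1}\\
 \gamma_2:=\frac{1-p_*}6\sum_{i,j\ge0}(2i+1)p_*^{2ij+i+j},
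 \qquad
 \kappa_g:=\frac2{\gamma_1\gamma_2}\Bigl(\frac{\sigma^2}{18}\Bigr)^{5/4}.
 \label{const2}
\end{gather}

Next we define some numbers that do not depend on $g$. Let $c_{-1,j}:=0$,
$c_{0,0}=c_{0,1}:=0$, $c_{0,2}:=\frac12$ and, for all other $k,j\ge0$,
\begin{equation}\label{ckj}
 2c_{k,j}=(j+2)c_{k-1,j+2}
 +\sum_{k_1+k_2=k}\ \sum_{j_1+j_2=j+1}c_{k_1,j_1}c_{k_2,j_2},
\end{equation}
summing over nonnegative indices. (This is a recursion in $2k+j$, and for fixed
$2k+j$ in $k$.) Finally, let $e_0:=\frac2{27}$, $e_1:=-1$ and
\begin{equation}\label{ek}
 e_k:=c_{k-1,1}+\sum_{i=1}^{k-1}c_{i,0}c_{k-i,0},\qquad k\ge2.
\end{equation}
Thus $e_2=\frac{11}{16}$, $e_3=\frac{465}{256}$, and $e_k>0$ for all $k\ge2$.

\begin{theorem}\label{Tmain}
There is a nonnegative random variable $\Lambda$ such that, for every $g\ge2$,
\begin{equation}\label{tmain}
 Z_n/n^{5/4}\dto\kappa_g\Lambda
\end{equation}
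as $n\to\infty$, and all moments converge. The distribution of $\Lambda$ is
determined by its moments, which are
\begin{equation}\label{moments}
 \E\Lambda^k=\frac{18\sqrt\pi\,k!\,e_k}{\Gamma\bigl((5k-6)/4\bigr)},
 \qquad k\ge0.
\end{equation}
\end{theorem}

For the sum of the Betti numbers we have an exact result.

\begin{theorem}\label{Ttotal}
Let $Q(T)$ be the power series that satisfies $Q=T\varphi(Q)$. Then
\begin{equation}\label{exact}
 \prod_{n\ge1}\Bigl(\frac{1+T^n}{1-T^n}\Bigr)^{n^2B_n}
 =D\bigl(Q(T)\bigr)^{2/(g-1)}.
\end{equation}
As $n\to\infty$,
\begin{equation}\label{Bn}
 B_n\sim C_g\,n^{-7/2}\,T_*^{-n},
 \qquad
 C_g:=\frac{Q_*D'(Q_*)}{(g-1)\sigma\sqrt{2\pi}\,D(Q_*)}.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{moments},
\[
 \E\Lambda=\frac{9\sqrt\pi}{2\Gamma(3/4)}\approx6.509,\qquad
 \E\Lambda^2=\frac{99\sqrt\pi}4\approx43.868,\qquad
 \E\Lambda^3\approx306.888.
\]
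Hence $\Lambda$ has variance about $1.50$ and skewness about $0.97$. The
normal, Airy and Gumbel laws have skewness $0$, $0.70$ and $1.14$, to two
decimals, so the law of $\Lambda$ is not an affine image of any of them.
\end{remark}

\begin{example}
For $g=2$, \eqref{exact} gives $B_1=16$, $B_2=224$, $B_3=6864$ and
$B_4=305152$. The values for $n=2$ and $n=3$ agree with \cite{Hitchin} and
\cite{Gothen}. The constants are $1/T_*\approx118.1$, $C_2\approx0.217$ and
$\kappa_2\approx0.439$.
\end{example}

\begin{remark}\label{Rcubic}
Equation \eqref{ckj} is a recursion of the type introduced by Bender and Wu
\cite{BW}. Up to signs, $e_1,e_2,\dots$ are the coefficients in the
perturbation series for the ground state energy of the cubic oscillator, see
\cite{BD}. We use only the recursion.
\end{remark}

The proofs are organized as follows. In Section \ref{Srec} we turn the sum over
partitions into one functional equation. Sections \ref{Stree} and \ref{Stotal}
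solve it for $t=1$. This produces the tree equation $Q=T\varphi(Q)$ and proves
Theorem \ref{Ttotal}. In Section \ref{Smom} we expand around $t=1$ and find the
leading singular term of each moment as $\delta\to0$. Theorem \ref{Tmain}
follows in Section \ref{Sproof}.

\section{A basic recursion}\label{Srec}

For a box in a partition $\gl$, let $a$ and $l$ be its arm and leg lengths.
Put
\[
 N_\gl(\alpha):=\prod_{\text{boxes}}(q^a-\alpha^{-1}z^{l+1})(q^{a+1}-\alpha z^l),
 \qquad \mu_\gl:=\frac{N_\gl(\alpha)^g}{N_\gl(1)},
\]
and $\Omega:=\sum_\gl\mu_\gl T^{|\gl|}$. Apart from the facts in
Section \ref{Sintro}, the following is our only geometric input. It is
\cite[Theorem 1.1]{Mellit}, with all $\alpha_i$ equal, combined with
Schiffmann's expression \cite{Schiffmann} for the Poincar\'e polynomial.

\begin{theorem}[Schiffmann, Mellit]\label{TSM}
There are Laurent polynomials $\mathbb H_n(q,z,\alpha)$ such that
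\[
 \log\Omega=\sum_{n,j\ge1}
 \frac{\mathbb H_n(q^j,z^j,\alpha^j)}{j(q^j-1)(1-z^j)}\,T^{nj},
\]
and $P_n(t)=\mathbb H_n(t^2,1,-t)$.
\end{theorem}

We identify the box in row $i$ and column $j$ with the monomial
$\chi=q^{j-1}z^{i-1}$. Define
\begin{gather}
 \psi(X):=\frac{(X-q)(X-z)}{(X-1)(X-qz)},\notag\\
 Y_\gl(X):=(X-1)\prod_{\chi\in\gl}\psi(X/\chi)
 =\frac{\prod_{\chi\text{ addable}}(X-\chi)}
       {\prod_{\chi\text{ removable}}(X-qz\chi)},\label{Ygl}
\end{gather}
where the last form follows by cancellation. Note that $Y_\gl(0)=-1$, and that
$Y_\gl(X)=X+O(1)$ at $\infty$.

\begin{lemma}\label{Lbox}
If $\gl^+$ is obtained from $\gl$ by adding the box $\chi$, then
\[
 N_{\gl^+}(\alpha)/N_\gl(\alpha)=Y_{\gl^+}(\alpha\chi)\,Y_\gl(qz\chi/\alpha).
\]
\end{lemma}

\begin{proof}
Let $F_\gl:=\sum_{\chi'\in\gl}\chi'$ and $\Delta_\gl:=1-(1-q)(1-z)F_\gl$, and
let ${}^*$ denote inversion of $q$ and $z$. We use the standard identity for
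the tangent character of the Hilbert scheme \cite[Chapter 5]{Nakajima},
\[
 \mathcal T_\gl:=\sum_{\text{boxes}}(q^{-a}z^{l+1}+q^{a+1}z^{-l})
 =F_\gl^*+qzF_\gl-(1-q)(1-z)F_\gl F_\gl^*.
\]
It gives
$\mathcal T_{\gl^+}-\mathcal T_\gl=\chi^{-1}\Delta_{\gl^+}+qz\chi\Delta_\gl^*$.
For an integer combination of monomials $m$, write
$[\sum n_mm]:=\prod(1-m/\alpha)^{n_m}$. Then
$N_\gl(\alpha)=[\mathcal T_\gl]\prod_{\chi'\in\gl}(-\alpha\chi')$, while
\eqref{Ygl} yields
\[
 [\chi^{-1}\Delta_{\gl^+}]=Y_{\gl^+}(\alpha\chi)/(\alpha\chi),
 \qquad [qz\chi\Delta_\gl^*]=-Y_\gl(qz\chi/\alpha).\qedhere
\]
\end{proof}

From now on $q=t^2$, $\alpha=-t$ and $t=e^h$. For a function $f_\gl$ of
partitions, let
$\langle f_\gl\rangle:=\Omega^{-1}\sum_\gl\mu_\gl T^{|\gl|}f_\gl$. This is a
formal power series in $T$, and limits are taken coefficientwise. By
Theorem \ref{TSM},
\begin{equation}\label{cE}
\begin{split}
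 \cE(T,h)&:=-\lim_{z\to1}\log q\,\log z\,\bigl\langle|\gl|\bigr\rangle\\
 &\phantom{:}=\sum_{n,j\ge1}\frac{2hn}{j(e^{2jh}-1)}
 P_n\bigl((-1)^{j-1}e^{jh}\bigr)T^{nj}.
\end{split}
\end{equation}
We write $\cE=\sum_{k\ge0}\cE_k(T)h^k$. The terms with $j\ge2$ will be
negligible, so $\cE_k$ serves as a generating function for the $k$th moment of
$Z_n$.

Let $\cC$ be a small positively oriented circle around $1$. Define a power
series $Y(X)$ in $T$ by
\begin{equation}\label{rec}
 Y(X)=X-1-\frac T{2\pi\ii}\oint_{\cC}\frac{X}{\chi(X-t^2\chi)}\,
 \frac{Y(-t\chi)^{2g}}{Y(\chi)}\dd\chi
\end{equation}
for $X$ outside $\cC$. This is a recursion for the coefficients. The
coefficient of $T^n$ is rational in $X$, with finite poles only at
$q,\dots,q^n$, and in computing it we take $t$ so close to $1$ that these lie
inside $\cC$.

\begin{lemma}\label{Lrec}
We have
\begin{equation}\label{EY}
 \cE=\frac1{4\pi\ii}\oint_{\cC}(\log X)^2\dd\log Y(X).
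\end{equation}
\end{lemma}

The cancellation of residues in the proof is the one behind Nekrasov's
$qq$-characters \cite{Nekrasov}, and $z\to1$ is the limit of Nekrasov and
Shatashvili \cite{NS}.

\begin{proof}
Let $\gl^+=\gl\cup\{\chi\}$ and $\nu:=(1-q)(1-z)/(1-qz)$. By \eqref{Ygl},
\[
 \Res_{X=\chi}Y_{\gl^+}(qzX)=-\nu\chi Y_\gl(qz\chi),\qquad
 \Res_{X=\chi}\frac1{Y_\gl(X)}=\frac{\nu\chi}{Y_{\gl^+}(\chi)}.
\]
Hence Lemma \ref{Lbox}, used with $\alpha=-t$ and with $\alpha=1$, gives
\begin{equation}\label{res}
 \mu_{\gl^+}\Res_{X=\chi}Y_{\gl^+}(qzX)
 =-\mu_\gl\,\psi(-t)^g\Res_{X=\chi}\Phi_\gl(X),
\end{equation}
where $\Phi_\gl(X):=Y_\gl(-tX)^gY_\gl(-tzX)^g/Y_\gl(X)$.

Let $\Pi_\gl=\prod_iY_\gl(X_i)^{\epsilon_i}$ be a finite product with
$\epsilon_i=\pm1$ and all $X_i$ outside $\cC$. The function
$Y_{\gl^+}(X)-(X-1)$ vanishes at $0$ and is bounded at $\infty$, so it is
determined by the residues at its simple poles. Expand it in partial fractions,
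use \eqref{res}, multiply by $T^{|\gl^+|}\Pi_{\gl^+}$ and sum. The result is
\begin{multline}\label{loop}
 \langle\Pi_\gl Y_\gl(X)\rangle-(X-1)\langle\Pi_\gl\rangle\\
 =-\frac T{2\pi\ii}\oint_{\cC}
 \frac{X\psi(-t)^g\prod_i\psi(X_i/\chi)^{\epsilon_i}}{\chi(X-qz\chi)}
 \,\langle\Pi_\gl\Phi_\gl(\chi)\rangle\dd\chi.
\end{multline}
For each power of $T$, this holds for generic $(t,z)$ near $(1,1)$.

We can use \eqref{loop} to remove a factor $Y_\gl(X)$ from a product, at the
price of a term with an extra factor $T$. If $\Pi_\gl$ contains the factor
$Y_\gl(X)^{-1}$, we can remove that instead, by solving for
$\langle\Pi_\gl\rangle$. Use induction on the power of $T$, and then on the
number of factors. It shows that \eqref{loop} and $\langle1\rangle=1$ determine
all $\langle\Pi_\gl\rangle$, and that their coefficients extend holomorphically
to $(t,z)=(1,1)$, jointly in the points $X_i\ne1$.

At $z=1$ we have $\psi=1$, and by \eqref{rec} the products
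$\prod_iY(X_i)^{\epsilon_i}$ satisfy the same system. They are therefore the
values of $\langle\Pi_\gl\rangle$ at $z=1$. Differentiating
$\langle Y_\gl(X_1)/Y_\gl(X_2)\rangle$ in $X_1$, we obtain
$\langle Y_\gl'/Y_\gl\rangle\to Y'/Y$. Finally, each box contributes
$-2\log q\log z$ to $\frac1{2\pi\ii}\oint_{\cC}(\log X)^2\dd\log Y_\gl$, and
\eqref{EY} follows.
\end{proof}

We write $Y=\sum_{k\ge0}Y_kh^k$, and from now on $\cC$ has radius $\frac14$.
The next lemma lets us recognize $Y$.

\begin{lemma}\label{Luniq}
Fix $k$, and let $|T|$ be sufficiently small. Then the series $Y_0,\dots,Y_k$
converge for $|X-1|>\frac15$. Suppose that
$\tilde Y=\sum_j\tilde Y_jh^j$ satisfies the following modulo $h^{k+1}$.
\begin{enumerate}
\item[(i)] The coefficients of $\tilde Y-(X-1)$ are holomorphic on
$\{|X-1|>\frac18\}\cup\{\infty\}$ and vanish at $0$, and
$|\tilde Y_0-(X-1)|\le\frac1{16}$ on this set.
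\item[(ii)] The coefficients of
$\tilde Y(t^2X)+T\,\tilde Y(-tX)^{2g}/\tilde Y(X)$ extend holomorphically to
$|X-1|<\frac12$.
\end{enumerate}
Then $\tilde Y_j=Y_j$ for $j\le k$.
\end{lemma}

\begin{proof}
The operator
$f\mapsto\frac1{2\pi\ii}\oint_{\cC}\frac{X}{\chi(X-\chi)}f(\chi)\dd\chi$
annihilates functions that are holomorphic inside $\cC$. It reproduces
functions that are holomorphic outside $\cC$, including $\infty$, and vanish at
$0$. Applying it to the function in (ii), we see that $\tilde Y$ satisfies
\eqref{rec} modulo $h^{k+1}$.

Let $\mathcal B_r$ be the Banach space of bounded holomorphic functions on
$|X-1|>r$, where $\frac18\le r\le\frac15$. By Cauchy's formula, the operator
above maps bounded holomorphic functions on $r<|X-1|<\frac12$ boundedly into
$\mathcal B_r$. Hence, for $h=0$ and small $T$, \eqref{rec} is a fixed point
equation for a contraction of the ball of radius $\frac1{16}$ in
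$\mathcal B_{1/8}$, with unknown $Y_0-(X-1)$. For $1\le j\le k$, the
coefficient of $h^j$ in \eqref{rec} expresses $Y_j$ as a linear operator of
norm $O(T)$ applied to $Y_j$, plus terms that involve $Y_0,\dots,Y_{j-1}$ and
derivatives. This is a contraction in $\mathcal B_{r_j}$, if we choose
$\frac18<r_1<\dots<r_k<\frac15$. The fixed points are unique and holomorphic in
$T$, which proves both claims.
\end{proof}

\section{A Galton--Watson tree}\label{Stree}

The series $\varphi$ has positive coefficients. Thus, for $0<Q<1/\beta$, we may
take $v\mapsto\varphi(Qv)/\varphi(Q)$ as the offspring generating function of a
Galton--Watson tree. Its mean is $1-\delta$, where
\begin{equation}\label{delta}
 \delta:=1-\frac{Q\varphi'(Q)}{\varphi(Q)}
 =1-(2g-2)\sum_{j\ge1}\frac{j\ell_jQ^j}{1+Q^j}.
\end{equation}
We always let $T=Q/\varphi(Q)$, also for complex $Q$. Then
$T\partial_T=\delta^{-1}Q\partial_Q$.

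\begin{lemma}\label{Ltree}
The tree is critical at $Q=Q_*$, with offspring variance $\sigma^2$. The series
$Q(T)$ has radius of convergence $T_*$. It extends analytically to every point
$T\ne T_*$ with $|T|\le T_*$, and $|Q(T)|<Q_*$ at these points. Near $T_*$ it
is a holomorphic function of $(1-T/T_*)^{1/2}$, and
\begin{equation}\label{deltaT}
 \delta\sim\sigma^2\log(Q_*/Q)\sim\sigma\sqrt{2(1-T/T_*)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f(v):=v/(1-v)^2$. Expanding $(1+Q^j)^{-1}$, we see that the sum in
\eqref{delta} at $Q=Q_*$ telescopes:
\[
 \sum_{i\ge1}(-1)^{i-1}\bigl(f(\beta^{1-2i})+f(\beta^{-1-2i})\bigr)
 =f(1/\beta)=\frac1{2g-2}.
\]
Thus $\delta=0$ there, and the variance is $-Q\partial_Q\delta=\sigma^2$. Since
$Q_*$ is smaller than the radius of convergence of $\varphi$, the rest is the
standard theorem for simply generated trees \cite[Theorem VI.6]{FS}.
\end{proof}

We now show how this tree arises from \eqref{rec} at $h=0$. The
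parametrization is modelled on the elliptic solution of the $O(n)$ matrix
model by Eynard and Kristjansen \cite{EK}, with $2g$ in the role of $n$.

Let $Q=p^2$, with $0<|Q|<1/\beta$. We use a variable
$w=e^s\in\mathbb C\setminus\{0\}$, and call a function \emph{even} or
\emph{odd} according to its behaviour under $w\mapsto1/w$. Define
$m_{-1}=m_0:=1$ and $m_{j+1}:=2gm_j-m_{j-1}$, so that $m_j+m_{j-1}=\ell_j$.
Let $\varpi_j(w):=(1-p^{2j+1}w)(1-p^{2j+1}/w)$ and
\begin{equation}\label{xiy}
 \xi(w):=D(Q)\prod_{j\ge0}\frac{\varpi_j(-w)}{\varpi_j(w)},\qquad
 y(w):=-\Theta\prod_{j\ge0}\varpi_j(w)^{-m_j},
\end{equation}
where
$\Theta:=\prod_{j\ge0}\varpi_j(-p)^{m_j}=2\prod_{j\ge1}(1+Q^j)^{\ell_j}$.
The products converge, since $m_j=O(\beta^j)$. Note that
$\Theta^{2g-2}=\varphi(Q)$.

A shift of the index gives $\xi(Qw)=-\xi(w)$. Hence $\xi$ is an even elliptic
function of degree $2$, with multiplicative period $Q^2$. Its critical points
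are $\pm1$ and $\pm Q$, and they are simple. Consequently, $X=-\xi(w)$
identifies the quotient of the annulus
\[
 \bbA:=\{|Q|<|w|<|Q|^{-1}\}
\]
by $w\mapsto1/w$ with the complement, in the Riemann sphere, of the arc
$I:=\{\xi(w):|w|=1\}$. The points $w=p$ and $w=-p$ correspond to $X=\infty$ and
$X=0$. \emph{We identify functions of $X$ on the complement of $I$ with even
functions on $\bbA$.} If $f(w)$ is such a function and $1<|w|<|Q|^{-1}$, its
values at $X=\xi(w)$ and at $X=-\xi(w)$ are thus $f(Qw)$ and $f(w)$. Also, an
even function that is holomorphic near $|w|=1$ is a holomorphic function of
$\xi(w)$ in a neighbourhood of $I$.

\begin{lemma}\label{LY0}
For small $p$, $Y_0$ is the function $y$.
\end{lemma}

\begin{proof}
Shifting the index in \eqref{xiy}, we find
\begin{equation}\label{yQ}
 y(Qw)=\Theta pw\prod_{j\ge0}
 (1-p^{2j+1}w)^{-m_{j-1}}(1-p^{2j+1}/w)^{-m_{j+1}}.
\end{equation}
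Since $m_{j-1}+m_{j+1}=2gm_j$, it follows that
\begin{equation}\label{yy}
 y(Qw)\,y(Q/w)=Q\,\Theta^{2-2g}y(w)^{2g}=Ty(w)^{2g}.
\end{equation}
At $h=0$ and $X=\xi(w)$, the function in Lemma \ref{Luniq}(ii) is therefore
$y(Qw)+y(Q/w)$. This is even and holomorphic near $|w|=1$, so it extends across
$I$.

In $\bbA$, the function $y$ has no zeros, and its only poles are simple ones at
$p^{\pm1}$. We have $y(-p)=-1$ and
\[
 \lim_{w\to p}\frac{y(w)}{-\xi(w)}
 =\frac1{D(Q)}\prod_{j\ge1}
 \Bigl(\frac{\varpi_j(-p)}{\varpi_j(p)}\Bigr)^{m_j-1}=1.
\]
Thus $y-(X-1)$ is holomorphic off $I$, including $\infty$, and vanishes at
$X=0$. On $|w|=1$ we have $\xi(w)=1+O(p)$ and $y(Qw)=O(p)$. Hence $I$ shrinks
to $1$ as $p\to0$, and $y-(X-1)=O(p)$ by the maximum principle. Now
Lemma \ref{Luniq} applies.
\end{proof}

We use $y$ as the definition of $Y_0$ for all $p$ under consideration. For
$|p|<|w|<|p|^{-1}$, define $x:=\log\xi(w)$ and
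$u_0:=\frac12\log\bigl(y(Qw)/y(Q/w)\bigr)$. By \eqref{xiy} and \eqref{yQ},
\begin{align}
 x&=\log D(Q)+4\sum_{k\ge1\text{ odd}}\frac{p^k\cosh ks}{k(1-p^{2k})},
 \label{x}\\
 u_0&=s-\sum_{k\ge1}a_k\frac{\sinh ks}k,\qquad
 a_k:=\sum_{j\ge0}(\ell_{j+1}-\ell_j)p^{(2j+1)k}.\label{u0}
\end{align}
The function $e^{u_0}$ is single-valued in $w$, and by \eqref{yy}, with a
suitable choice of the square root,
\begin{equation}\label{eu0}
 e^{u_0}=\frac{Y_0(e^x)}{\sqrt T\,Y_0(-e^x)^g},\qquad |w|>1.
\end{equation}

\begin{lemma}\label{Lzeros}
If $0<|p|<p_*$, then the only zeros of $\sinh u_0$ on $|w|=1$ are simple zeros
at $\pm1$. The same holds for $p=p_*$, except that the zero at $1$ is triple.
More precisely, at $p=p_*$,
\begin{equation}\label{ucrit}
 u_0=-\gamma_2s^3+O(s^5),\qquad p\,\partial_pu_0=-6\gamma_2s+O(s^3).
\end{equation}
\end{lemma}

\begin{proof}
We have $\ell_{j+1}-\ell_j=(1-p_*)p_*^{-j-1}(1-p_*^{2j+1})>0$. Summing first
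over $k$, we therefore obtain, at $p=p_*$,
\begin{align*}
 \sum_ka_k&=(1-p_*)\sum_{j\ge0}p_*^j=1,\\
 \sum_kk^2a_k&=(1-p_*)\sum_{i,j\ge0}(2i+1)p_*^{2ij+i+j}=6\gamma_2,\\
 p\,\partial_p\sum_ka_k&=(1-p_*)\sum_{i,j\ge0}(2j+1)p_*^{2ij+i+j}=6\gamma_2.
\end{align*}
This proves \eqref{ucrit}. It also shows that $\sum|a_k|\le1$ for
$|p|\le p_*$, with strict inequality for $|p|<p_*$. If $s=\ii\vartheta$ with
$\vartheta\in\mathbb R\setminus\pi\mathbb Z$, then
\[
 |u_0-s|\le|\sin\vartheta|\sum|a_k|
 <\operatorname{dist}(\vartheta,\pi\mathbb Z),
\]
and so $\sinh u_0\ne0$. At $w=\pm1$ we have
$\partial_su_0=1-\sum(\pm1)^ka_k$. In the cases considered, this vanishes only
for $p=p_*$ and $w=1$.
\end{proof}

\section{The total Betti number}\label{Stotal}

All derivatives of $Y$, with respect to $T$ or $h$, will be found from the
following linear problem.

\begin{lemma}\label{Llin}
Let $0<|p|\le p_*$, or let $p$ be close to $p_*$. Let $\rho$ be holomorphic in
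some annulus $1<|w|<r_0$. Then there is a unique even holomorphic function $f$
on $\bbA$ with $f(\pm p)=0$ such that
\begin{equation}\label{lin}
 f(Qw)-gf(w)+\rho(w)
\end{equation}
extends to an odd function near $|w|=1$ that is holomorphic except for at most
simple poles at $\pm1$. It is given by
\begin{equation}\label{K}
 f(v)=\frac1{2\pi\ii}\oint_{|w|=r}K(v,w)\rho(w)\frac{\dd w}w
\end{equation}
for $r>1$ close to $1$. The kernel $K$ is holomorphic in $(p,v,w)$ for
$vw^{\pm1}\in\bbA$ and $|p|<|w|<|p|^{-1}$. It is even in $w$, and
$K(v,e^s)=O(s^2)$ as $s\to0$.
\end{lemma}

We call $f$ \emph{the solution for $\rho$}.

\begin{proof}
Write $f=\sum_{k\in\mathbb Z}f_kw^k$, with $f_k=f_{-k}$, and
$\rho=\sum\rho_kw^k$. The function \eqref{lin} has the required form if and
only if it is a linear combination of $\frac{w+1}{w-1}$ and $\frac{w-1}{w+1}$
plus a Laurent series with antisymmetric coefficients. (Such a series converges
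on both sides of $|w|=1$ if it does so on one side.) Expanding the two
fractions for $|w|>1$, we see that this means that
\[
 (Q^k+Q^{-k}-2g)f_k+\rho_k+\rho_{-k}=b_++(-1)^kb_-,\qquad k\in\mathbb Z,
\]
for some constants $b_\pm$. The series
$G(v):=\sum_{k\in\mathbb Z}v^k/(Q^k+Q^{-k}-2g)$ has nonzero denominators and
converges in $\bbA$. Thus the condition is equivalent to
\[
 f(v)=b_+G(v)+b_-G(-v)
 -\frac1{2\pi\ii}\oint_{|w|=r}\bigl(G(vw)+G(v/w)\bigr)\rho(w)\frac{\dd w}w.
\]
The equations $f(\pm p)=0$ determine $b_\pm$ provided $G(p)\pm G(-p)\ne0$. To
check this, write $G(\pm p)=(2-2g)^{-1}+\sum_{k\ge1}(\pm1)^k\tau_k$ with
\[
 \tau_k:=\frac{p^k(1+Q^k)}{(1-\beta Q^k)(1-Q^k/\beta)}.
\]
For $|p|\le1/\beta<\frac13$ we have $\frac12|p|^k\le|\tau_k|\le2|p|^k$, and
hence
\begin{align*}
 \tfrac12|G(p)-G(-p)|&\ge\tfrac12|p|-\tfrac94|p|^3>0,\\
 \tfrac12|G(p)+G(-p)|&\ge\beta^{-1}-\tfrac94\beta^{-2}>0.
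\end{align*}
By continuity, both remain nonzero near $p_*$.

This proves existence, uniqueness and \eqref{K}, with $K$ holomorphic and even
in $w$. For $\rho=\frac{w+1}{w-1}$ the solution is $0$. The integral \eqref{K}
then changes sign when $r$ is replaced by $1/r$, so it equals half the residue
at $w=1$, which is $K(v,1)$. Thus $K(v,1)=0$, and the zero is at least double
because $K$ is even.
\end{proof}

For an even holomorphic function $f$ on $\bbA$, define
\begin{equation}\label{J}
 \cJ(f):=-\frac1{2\pi\ii}\oint_{|w|=|p|^{-1/2}}x\,f(Qw)\dd x.
\end{equation}
For small $p$, an integration by parts shows that
\begin{equation}\label{J2}
 \cJ(f)=\frac1{4\pi\ii}\oint_{\cC}(\log X)^2\dd f.
\end{equation}
A dot will denote the derivative $T\partial_T$ at fixed $X$ (or $x$). Let
$L_0:=\log Y_0$.

\begin{lemma}\label{Ldot}
For $0<|p|<p_*$, the function $\dot L_0$ is the solution for $\rho=-\frac12$.
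Furthermore,
\begin{equation}\label{E0}
 \dot\cE_0=\frac{\log D(Q)}{g-1}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\dot L_0$ is holomorphic off $I$ and vanishes at $X=0$ and
$X=\infty$. By \eqref{eu0} and the chain rule,
\begin{equation}\label{udot}
 \dot L_0(Qw)-g\dot L_0(w)-\tfrac12=\dot u_0
 =\frac p{2\delta}\Bigl(\partial_pu_0
 -\frac{\partial_su_0}{\partial_sx}\,\partial_px\Bigr),
\end{equation}
where $\partial_p$ is taken at fixed $s$. The right-hand side is odd, with at
most simple poles at $\pm1$. This proves the first claim.

Let $\omega:=\mathrm d L_0/\mathrm d\log X$, regarded as a function on $\bbA$.
Then $\omega(p)=1$ and $\omega(-p)=0$, and
$\omega(Qw)-g\omega(w)=\partial_su_0/\partial_sx$ is also odd with at most
simple poles at $\pm1$. The uniqueness in Lemma \ref{Llin} now yields
\[
 \dot L_0(w)=\frac{\omega(w)+\omega(-w)-1}{2g-2}.
\]
Let $p$ be small. Then $\dot\cE_0=\cJ(\dot L_0)$ by \eqref{EY} and \eqref{J2}.
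Clearly $\cJ(1)=0$. Since $\log\bigl(Y_0/(X-1)\bigr)$ is holomorphic outside
$\cC$ and vanishes at $0$ and $\infty$, we have
$\oint_{\cC}\mathrm dL_0=2\pi\ii$ and
$\cJ(\omega)=-\frac1{2\pi\ii}\oint_{\cC}\log X\dd L_0=0$. Finally,
$x(-w)=2\log D(Q)-x(w)$ by \eqref{x}. The substitution $w\mapsto-w$ in
\eqref{J} therefore gives
$\cJ(\omega(-\,\cdot))=2\log D(Q)+\cJ(\omega)$, and \eqref{E0} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ttotal}]
Since $P_n(-1)=0$, \eqref{cE} gives
\begin{equation}\label{E0B}
 \dot\cE_0=\sum_{n\ge1}\ \sum_{j\ge1\text{ odd}}\frac{n^2B_n}jT^{nj}.
\end{equation}
Together with \eqref{E0}, this is \eqref{exact}. By \eqref{E0},
Lemma \ref{Ltree} and singularity analysis \cite[Chapter VI]{FS},
$[T^n]\dot\cE_0\sim C_gn^{-3/2}T_*^{-n}$. All terms in \eqref{E0B} are
nonnegative, so $n^2B_n=O(T_*^{-n})$. Hence the terms with $j\ge3$ contribute
only $O(nT_*^{-n/3})$ to this coefficient. As $T_*<1$, \eqref{Bn} follows.
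\end{proof}

\section{Higher moments}\label{Smom}

We look for the solution of \eqref{rec} in the form
$Y=Y_0\exp\bigl(\sum_{k\ge1}L_kh^k\bigr)$, where each $L_k$ is holomorphic off
$I$ and vanishes at $X=0$ and $X=\infty$. For $1<|w|<|p|^{-1}$, define
$V=\sum V_kh^k$ and $u=\sum u_kh^k$, locally as functions of $x$, by
\[
 e^{V(x)}:=Y(-e^x)^g,\qquad e^{u(x)}:=\frac{Y(e^x)}{\sqrt T\,e^{V(x)}}.
\]
This agrees with \eqref{eu0}, and for $k\ge1$ we have
\begin{equation}\label{uk}
 V_k=gL_k(w),\qquad u_k=L_k(Qw)-gL_k(w).
\end{equation}
At $X=e^x$, the function in Lemma \ref{Luniq}(ii) equals
$\sqrt T\,e^{2V(x+h)-V(x)}\,\Sigma$, where
\begin{equation}\label{Sigma}
 \Sigma:=e^{u(x+2h)+V(x+2h)-2V(x+h)+V(x)}+e^{-u(x)}.
\end{equation}
The factor in front of $\Sigma$ is holomorphic across $I$. Expand
$\Sigma=\sum\Sigma_kh^k$. Then $\Sigma_0=2\cosh u_0$ and
\begin{equation}\label{Rk}
 \Sigma_k=2u_k\sinh u_0+R_k,\qquad k\ge1.
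\end{equation}
Here $R_k$ is a polynomial in $e^{\pm u_0}$, $u_1,\dots,u_{k-1}$ and the
$x$-derivatives of $u_j$ and $V_j$ with $j<k$. In each monomial, the sum of the
indices is at most $k$.

For $0<|p|<p_*$, we now \emph{define} $L_k$ recursively as the solution for
$\rho=R_k/(2\sinh u_0)$. This is possible by Lemma \ref{Lzeros}. Note that
$u_k$ and $R_k$ are holomorphic in $1<|w|<|p|^{-1}$.

\begin{lemma}\label{Lcont}
For $k\ge1$, the series $\cE_k$ converges for small $T$ and extends to a
holomorphic function of $Q$ in $|Q|<Q_*$. For $Q\ne0$ it equals $\cJ(L_k)$.
\end{lemma}

\begin{proof}
By \eqref{uk}, \eqref{Rk} and the definition of $L_k$, the function
$\Sigma_k/(2\sinh u_0)$ is odd, with at most simple poles at $\pm1$. Hence
$\Sigma_k$ is even and holomorphic near $|w|=1$, so it extends across $I$. For
small $p$, Lemma \ref{Luniq} shows that our construction gives $Y$ up to any
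prescribed order in $h$. Then $\cE_k=\cJ(L_k)$ by \eqref{EY} and \eqref{J2}.

By \eqref{K} and induction, $\cJ(L_k)$ is holomorphic in $0<|p|<p_*$. It is a
power series in $p^2$ near $0$, and thus a holomorphic function of $Q$ in the
whole disc.
\end{proof}

It remains to study the critical point. By \eqref{ucrit} and the implicit
function theorem, the triple zero of $u_0$ splits, for $p$ near $p_*$, into
zeros $s=0$ and $s=\pm\eps$. Here $\eps^2$ is a holomorphic function of $p$,
and $\eps^2\sim6\log(p_*/p)$. We take $\eps>0$ for $p<p_*$, and use $\eps$ as
the parameter; thus $p$ is a holomorphic function of $\eps^2$. By
\eqref{deltaT},
\begin{equation}\label{eps}
 \eps^2\sim\frac{3\delta}{\sigma^2},\qquad
 \eps^4\sim\frac{18}{\sigma^2}\Bigl(1-\frac T{T_*}\Bigr).
\end{equation}
Moreover, by \eqref{ucrit} and \eqref{x}, up to holomorphic factors that equal
$1$ at $(s,\eps)=(0,0)$,
\begin{equation}\label{local}
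 u_0\simeq\gamma_2s(\eps^2-s^2),\qquad \partial_sx\simeq2\gamma_1s.
\end{equation}

The next lemma is the counterpart of the pole estimates in \cite{Janson132}. It
says that each further moment costs a factor $\delta^{-5/2}$. A function of
small $\eps>0$ is called holomorphic or meromorphic at $0$ if it has such an
extension.

\begin{lemma}\label{Lpole}
The functions $\ddot\cE_0$ and $\cE_k$, $k\ge1$, are meromorphic in $\eps$ at
$0$. There are constants $A>0$ and $A'$ such that
\begin{align}
 \ddot\cE_0&=18A\sigma^{-4}\eps^{-2}+O(\eps^{-1}),\label{pole0}\\
 \cE_k&=A'\mathbf 1\{k=1\}
 +Ae_k\Bigl(\frac2{\gamma_1\gamma_2}\Bigr)^k\eps^{6-5k}+O(\eps^{7-5k}),
 \qquad k\ge1.\label{polek}
\end{align}
\end{lemma}

\begin{proof}
Let $r>1$ be fixed and close to $1$; it may be decreased when needed. By
Lemma \ref{Lzeros}, for small $\eps$ the only zeros of $\sinh u_0$ in
$U:=\{1/r\le|w|\le r\}$ are $\pm1$ and $e^{\pm\eps}$. Let $R$ be holomorphic in
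$1<|w|\le r$, and let $f$ be the solution for $R/(2\sinh u_0)$. Moving the
contour in \eqref{K} outwards across $e^\eps$, we obtain
\begin{equation}\label{move}
 f(v)=\frac1{2\pi\ii}\oint_{|w|=r}\frac{K(v,w)R(w)}{2\sinh u_0}\frac{\dd w}w
 +K_*(v,\eps)\,R\big|_{s=\eps},
\end{equation}
where $K_*(v,\eps):=-K(v,e^\eps)/\bigl(2\,\partial_su_0|_{s=\eps}\bigr)$. The
numerator is $O(\eps^2)$, and $\partial_su_0|_{s=\eps}\sim-2\gamma_2\eps^2$.
Hence $K_*$ is holomorphic at $\eps=0$. Define
$A:=\gamma_2^2\,\cJ\bigl(K_*(\cdot,0)\bigr)$.

\smallskip
\emph{Step 1: orders of the poles.}
We say that $F(s,\eps)$ has \emph{degree at least $d$} if, for some $N$, the
function $\bigl(\eps s(\eps^2-s^2)\bigr)^NF$ is holomorphic near $(0,0)$ and
vanishes there to order at least $d+4N$. Its part of degree $d$ is the rational
function $\hat F:=\lim_{\eta\to0}\eta^{-d}F(\eta s,\eta\eps)$. Degrees add
under multiplication. By \eqref{local}, $u_0$ has degree at least $3$, division
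by $\sinh u_0$ lowers the degree by $3$, and $\mathrm d/\mathrm dx$ lowers it
by $2$. If $F$ has no pole at $s=\eps$ for small $\eps>0$, then the factor
$(\eps-s)^N$ cancels. In that case $\hat F$ has no pole there either, and
$F|_{s=\eps}$ is meromorphic in $\eps$ and $O(\eps^d)$.

Let $n_k:=\max(0,5k-6)$. We prove the following for $k\ge1$ by induction.
\begin{enumerate}
\item[(a)] $\eps^{n_k}L_k(v)$ is holomorphic at $\eps=0$, jointly with
$v\in\bbA$.
\item[(b)] $\Sigma_k$ has degree at least $6-5k$, and
$\hat\Sigma_k=\nu_k\eps^{6-5k}$ for some constant $\nu_k$.
\item[(c)] $u_k$ has degree at least $3-5k$.
\end{enumerate}

Assume these for smaller indices, and give $h$ degree $5$. For $j<k$, $V_j$ is
even and holomorphic near $s=0$, and thus holomorphic as a function of $x$. By
(a), all its $x$-derivatives have degree at least $-n_j\ge-5j$. Hence the
second difference of $V$ in \eqref{Sigma} has degree at least $10$. Also,
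$u(x+2h)-u-2h\,\mathrm du/\mathrm dx$ has degree at least $9$. Consequently,
\begin{equation}\label{lead}
 \Sigma=2+u^2+2h\frac{\mathrm du}{\mathrm dx}
 +(\text{terms of degree at least }9).
\end{equation}
Here $u_j$ and $V_j$ with $j\ge k$ are for the moment omitted, so the
coefficient of $h^k$ is $R_k$. Thus $R_k$ has degree at least $6-5k$. It has no
pole at $s=\eps$, and therefore, for some constant $\nu_k$,
\begin{equation}\label{Rval}
 \Sigma_k\big|_{s=\eps}=R_k\big|_{s=\eps}=\nu_k\eps^{6-5k}+O(\eps^{7-5k}).
\end{equation}

Near $|w|=r$, on the other hand, $\eps^{n_{k-1}}R_k$ is holomorphic at
$\eps=0$. This follows from (a) and \eqref{uk}, since
$\sum n_{j_i}\le n_{k-1}$ whenever $\sum j_i\le k$ and all $j_i<k$. Now
\eqref{move} and \eqref{Rval} give (a).

The function $\Sigma_k$ is even and holomorphic in $U$. By (a) and \eqref{Rk},
$\eps^{n_k}\Sigma_k$ is holomorphic at $\eps=0$ when $|w|=r$, and by symmetry
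also when $|w|=1/r$. By Cauchy's formula, the same holds throughout $U$. For
$k\ge2$, this and \eqref{Rval} give (b). For $k=1$, $\Sigma_1$ is holomorphic
at $(0,0)$, vanishes there by \eqref{Rval}, and is even in $s$. Its linear part
is thus $\nu_1\eps$, and (b) holds again. Finally, (c) follows from
$u_k=(\Sigma_k-R_k)/(2\sinh u_0)$.

Apply $\cJ$ to \eqref{move} with $R=R_k$. The integral over $|w|=r$ contributes
$O(\eps^{-n_{k-1}})=O(\eps^{7-5k})$ if $k\ge2$. If $k=1$, it is holomorphic in
$p$, and so equals $A'+O(\eps^2)$ for some $A'$. Hence $\cE_k$ is meromorphic
in $\eps$, and
\begin{equation}\label{Enu}
 \cE_k=A'\mathbf 1\{k=1\}+A\gamma_2^{-2}\nu_k\eps^{6-5k}+O(\eps^{7-5k}).
\end{equation}

\smallskip
\emph{Step 2: the leading coefficients.}
We now know that \eqref{lead} holds with all terms included. Take its part of
degree $6$ and put $\eps=1$. With $\hat u:=\sum_k\hat u_kh^k$, we get from (b)
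and \eqref{local}
\[
 \hat u^2+\frac h{\gamma_1s}\,\partial_s\hat u
 =\gamma_2^2s^2(1-s^2)^2+\sum_{k\ge1}\nu_kh^k.
\]
Each $\hat u_k$ is holomorphic at $s=1$. Near that point, put $v:=1-s^2$,
$H:=2h/(\gamma_1\gamma_2)$ and $\hat u=\gamma_2(v-W)$. Then $W$ is a formal
power series in $H$ and $v$, which equals $v-v\sqrt{1-v}$ at $H=0$, and
\begin{equation}\label{W}
 2vW=v^3+W^2+H\partial_vW-H-\gamma_2^{-2}\sum_{k\ge1}\nu_kh^k.
\end{equation}
The coefficient of $H^kv^{j+1}$ in \eqref{W} is the recursion \eqref{ckj}, with
the same initial values. Hence $W=\sum c_{k,j}H^kv^j$. Taking $v=0$ and
comparing with \eqref{ek}, we find
$\nu_k=\gamma_2^2e_k\bigl(2/(\gamma_1\gamma_2)\bigr)^k$. Thus \eqref{Enu} is
\eqref{polek}.

\smallskip
\emph{Step 3: the case $k=0$.}
By Lemma \ref{Ldot} and \eqref{K}, $\dot L_0$ is holomorphic in $p$ at $p_*$.
Since $\delta$ has a simple zero there, the bracket in \eqref{udot} vanishes
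identically at $p=p_*$. By \eqref{ucrit} and \eqref{local}, the vanishing of
its coefficient of $s$ says that $p\,\partial_px=4\gamma_1$ at
$(s,p)=(0,p_*)$. It follows from \eqref{udot}, \eqref{local} and \eqref{eps}
that $s\dot u_0$ is holomorphic at $(s,\eps)=(0,0)$, with value
\begin{equation}\label{sdot}
 -\lim_{\eps\to0}\frac{\gamma_2\eps^2}{2\delta}\cdot
 \frac{4\gamma_1}{2\gamma_1}=-\frac{3\gamma_2}{\sigma^2}.
\end{equation}

Next, $\Sigma_0=2\cosh u_0$ is a holomorphic function of $(X,p)$ near $I$.
Hence, for $0<|p|<p_*$,
\[
 \ddot\Sigma_0=2\ddot u_0\sinh u_0+R,\qquad R:=2\dot u_0^2\cosh u_0,
\]
is even and holomorphic near $|w|=1$. Since
$\ddot u_0=\ddot L_0(Qw)-g\ddot L_0(w)$, this shows that $\ddot L_0$ is the
solution for $R/(2\sinh u_0)$. The function $R$ is holomorphic at $\eps=0$ when
$|w|=r$, and $R|_{s=\eps}\sim18\gamma_2^2\sigma^{-4}\eps^{-2}$ by \eqref{sdot}.
We have $\ddot\cE_0=\cJ(\ddot L_0)$ for small $p$, and by continuation for
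$0<|p|<p_*$. Thus \eqref{move} yields \eqref{pole0}.

Finally, \eqref{E0} gives
$\ddot\cE_0=QD'(Q)/\bigl((g-1)\delta D(Q)\bigr)$. Comparing this with
\eqref{pole0} and \eqref{eps}, we see that $A>0$.
\end{proof}

\section{Proof of Theorem \ref{Tmain}}\label{Sproof}

By \eqref{E0} and Lemmas \ref{Ltree} and \ref{Lcont}, each $\cE_k$ is analytic
at every point of the disc $|T|\le T_*$ other than $T_*$. Near $T_*$, $\eps$ is
a holomorphic function of $(1-T/T_*)^{1/4}$. Lemma \ref{Lpole} therefore
provides a continuation to a $\Delta$-domain, and singularity analysis
\cite[Corollary VI.1]{FS} applies. Using \eqref{eps}, we obtain for every
$k\ge0$
\begin{equation}\label{coef}
 [T^n]\cE_k\sim A\Bigl(\frac{18}{\sigma^2}\Bigr)^{3/2}
 \frac{e_k\kappa_g^k}{\Gamma\bigl((5k-6)/4\bigr)}\,n^{(5k-10)/4}\,T_*^{-n}.
\end{equation}
For $k\ge1$ this comes from \eqref{polek}. For $k=0$ it comes from
\eqref{pole0} after division by $n^2$, since
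$e_0/\Gamma(-3/2)=1/(18\sqrt\pi)$.

The polynomial $P_n$ has nonnegative coefficients and degree $O(n^2)$, and
$B_n=O(T_*^{-n})$. Hence the terms with $j\ge2$ in \eqref{cE} contribute
$O(n^CT_*^{-n/2})$ to $[T^n]\cE_k$, where $C$ depends on $k$. The term with
$j=1$ is $nB_n\E e^{hZ_n}$ multiplied by $2h/(e^{2h}-1)$. Consequently,
\[
 nB_n\frac{\E Z_n^k}{k!}
 =\sum_{i=0}^k\frac{2^i}{(i+1)!}[T^n]\cE_{k-i}+O\bigl(n^CT_*^{-n/2}\bigr)
 \sim[T^n]\cE_k.
\]
Dividing by the case $k=0$ and using \eqref{coef}, we find that
$\E\bigl(Z_n/(\kappa_gn^{5/4})\bigr)^k$ converges to the right-hand side of
\eqref{moments}.

It remains to show that these limits determine a distribution. For $N\ge1$, let
\[
 b_N:=\sum_{2k+j=N+1}(N+1)^{-k}c_{k,j}.
\]
In this sum, $j+2\le N+1$ whenever $k\ge1$. Thus \eqref{ckj} implies
\[
 2b_N\le\mathbf 1\{N=1\}+b_N+\sum_{i=1}^{N-1}b_ib_{N-i}.
\]
By comparison with the Catalan recursion, $b_N\le4^N$. Now \eqref{ek} gives
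$e_k\le k\,16^k(2k)^k$ for $k\ge2$. By Stirling's formula, the right-hand side
of \eqref{moments} is at most $(Ck^{3/4})^k$ for some constant $C$ and all
$k\ge1$. Carleman's condition is therefore satisfied, and the method of moments
gives \eqref{tmain}. The limit is nonnegative because $Z_n$ is. \qed

\section{Further comments}\label{Sfurther}

Theorem \ref{Tmain} describes sums of Betti numbers over ranges of length
proportional to $n^{5/4}$. We have not proved a local limit theorem, which
would give asymptotics for the individual Betti numbers.

In \cite{Janson132}, the limits are also represented as functionals of a
Brownian excursion, which count vertices of a random tree together with some of
their ancestors. We expect a similar representation here. Label a large random
tree by a branching random walk, and count the pairs consisting of a vertex and
an ancestor with the same label. There should be about
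$n\cdot n^{1/2}\cdot n^{-1/4}=n^{5/4}$ such pairs. The Feynman graphs of the
oscillator in Remark \ref{Rcubic} suggest that this count, suitably scaled,
converges to $\Lambda$, which would make $\Lambda$ a functional of the Brownian
snake. This is only a conjecture, and it is not used above.

A critical point with the same exponent as in \eqref{Bn} was found in the
physics literature, for topological strings on local curves of genus $0$, by
Caporaso, Griguolo, Mari\~no, Pasquetti and Seminara \cite{CGMPS}. It is thus
natural to expect $\Lambda$ to appear also when $K_S$ is replaced by a line
bundle of larger degree.

Finally, the Galton--Watson tree of Section \ref{Stree} enters only through its
generating function. Since $\varphi$ has positive integer coefficients, one may
ask for a basis of $H^*(M_n)$, described in terms of such trees, that explains
\eqref{exact}.

\end{document}
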